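# Excluding a disjoint union of cycles: the optimal constant and an exact treewidth bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a disjoint union of $r$ cycles with $h$ vertices in total, and let $f(H)$ be the largest treewidth of a graph with no $H$ minor. Joret and Micek proved that $f(H)\le 6h+O(r\log r)$. We prove that $f(H)\le(1+\varepsilon)h+O_\varepsilon(r\log r)$ for every $\varepsilon>0$, and that $f(H)\le h+r\operatorname{polylog} r$. We also determine $f(H)$ exactly when $h\ge Cr^6$, for an absolute constant $C$: it equals $h-2$.

## 1. Introduction

Throughout, $H$ is a disjoint union of cycles of lengths $\ell_1\ge\dots\ge\ell_r\ge3$. We write $h=\sum_i\ell_i$ and $h'=h-\ell_1$. Logarithms are to base 2. A graph has an $H$ minor exactly when it has disjoint cycles of lengths at least $\ell_1,\dots,\ell_r$.

The clique $K_{h-1}$ shows that $f(H)\ge h-2$, and expanders of large girth show that $f(H)=\Omega(r\log r)$. The following upper bounds are known.

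* Fellows and Langston [6] and Birmelé [2] proved $f(H)=h-2$ for $r=1$.
* Gollin, Hendrey, Oum and Reed [9] proved $f(H)\le\frac32h+O(r^2\log r)$, and $f(H)\le h+O(\sqrt h)$ for $r=2$.
* Hatzel, Liu, Reed and Wiederrecht [10] proved $f(H)=O(h\log(r+1)+r\log r\log\ell_1)$.
* Joret and Micek [11], building on Mousset, Noever, Škorić and Weissenberger [16], proved $f(H)\le6h+10r\log r+10r\log\log r+40r$.

The last bound determines $f(H)$ up to a constant factor. These results give its asymptotic value only for $r\le2$, and its exact value only for $r=1$. We prove the following, where $C$ is an absolute constant.

**Theorem 1.** For every $0<\varepsilon\le1$, we have $f(H)\le(1+\varepsilon)h+C\varepsilon^{-6}r\log(2r)$.

**Theorem 2.** $f(H)\le h+Cr\log^{100}(2r)$.

**Theorem 3.** If $\ell_1\ge Cr^5$, and in particular if $h\ge Cr^6$, then $f(H)=h-2$.

Theorem 1 gives $f(H)=(1+o(1))h$ whenever $r\log r=o(h)$. Section 6 shows that this range is best possible. It also shows that the error term in Theorem 2 is optimal up to the polylogarithmic factor, and that Theorem 3 needs a polynomial hypothesis. According to Liu and Yoo [13], apex-forests were the only large graphs known to attain the clique lower bound.

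We have not optimised the exponents. We do not prove the common strengthening $f(H)\le h+O(r\log r)$ of Theorems 1 and 2.

### Tools

A *bramble* is a family of connected vertex sets, any two of which intersect or are joined by an edge. Its *order* is the least size of a set meeting all its members. Besides the theorems of Menger and Hall, we use four published results.

* **(F1)** [17] The largest order of a bramble in $G$ is $\operatorname{tw}(G)+1$.
* **(F2)** [3, Theorem 2.4] For every bramble of order at least 3, some cycle meets all its members. In particular, $\operatorname{tw}(G)\ge\ell-1\ge2$ forces a cycle of length at least $\ell$.
* **(F3)** [5] For some absolute constant $c_0$, every graph of maximum degree at most 3 with $|E|-|V|\ge c_0r\log(2r)$ has $r$ disjoint cycles.
* **(F4)** [8] For $Z\subseteq V(G)$, a $Z$-path is a path with two distinct ends in $Z$ and no other vertex in $Z$. Either there are $k$ disjoint $Z$-paths, or at most $2k-2$ vertices meet all $Z$-paths.

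## 2. Brooms and frames

Let $m\ge2$ be a power of two. An *$(n,m)$-broom* consists of:

* a subdivision $Q$ of the complete binary tree with $m$ leaves, with root $o$;
* a path $P$ disjoint from $Q$, with distinct *terminals* $t_1,\dots,t_n$ in this order;
* an edge from $o$ to the first vertex of $P$.

The original vertices of the binary tree are *nodes*, and its subdivided edges are *strands*. If $k\le m$ is a power of two, the *$k$-bushes* are the $m/k$ disjoint subtrees of $Q$ that consist of a node with $k$ leaves below it and all descendants of that node.

A *rung* is a path from a terminal to a leaf of $Q$ with no internal vertex in the broom. The broom is *linked* if every set of terminals can be joined by disjoint rungs to every set of leaves of the same size. A *frame* is the union of $P$, $Q$ and some disjoint rungs; it omits the edge from $o$ to $P$. Frames have maximum degree at most 3.

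Fix a bramble of order $w$ in $G$. For $|Z|<w$, let $\beta(Z)$ be the vertex set of the component of $G-Z$ containing all members that avoid $Z$. The next lemma adapts an argument of Leaf and Seymour [12].

**Lemma 4.** If $\operatorname{tw}(G)\ge n+3m$, then $G$ contains a linked $(n,m)$-broom whose deletion lowers the treewidth by at most $n+2m$.

*Proof.* Use a bramble of order $\operatorname{tw}(G)+1$. Call $Z$ *tight* if no smaller set $Y$ satisfies $\beta(Y)\subseteq\beta(Z)$. Every vertex of a tight set $Z$ has a neighbour in $\beta(Z)$.

We claim that every tree on $k\le n+2m-1$ vertices has a minor model $(V_u)$ and vertices $z_u\in V_u$ such that the set $Z$ of all $z_u$ is tight and $\beta(Z)$ avoids the model. For $k=1$, take any vertex of $\beta(\emptyset)$.

To add a leaf at $u$, choose a model of the smaller tree with $\beta(Z)$ minimal. Take a neighbour $v\in\beta(Z)$ of $z_u$ as the new branch set. Suppose that $Z\cup\{v\}$ is not tight. Then some $Y$ with $|Y|\le|Z|$ satisfies $\beta(Y)\subsetneq\beta(Z)$. Thus $|Y|=|Z|$, the set $Y$ is tight, and $Y\subseteq Z\cup\beta(Z)$.

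There are $|Z|$ disjoint $Z$–$Y$ paths in $G[(Z\cup\beta(Z))\setminus\beta(Y)]$. Indeed, a smaller separator $S$ would separate $\beta(Y)$ from $Z$ in $G$, giving $\beta(S)\subseteq\beta(Z)$. Extending the old branch sets along these paths contradicts the minimality of $\beta(Z)$. This proves the claim.

Apply the claim to the unsubdivided broom. Let $A,B\subseteq Z$ be disjoint, with $|A|=|B|\le m$. Suppose that fewer than $|A|$ vertices, forming a set $S$, separate $A$ from $B$ in $G[\beta(Z)\cup A\cup B]$. Then $\beta(Z\cup S)$ has no neighbour in, say, $A\setminus S$. Hence $\beta((Z\setminus A)\cup S)=\beta(Z\cup S)\subseteq\beta(Z)$, contradicting tightness. So there are $|A|$ disjoint $A$–$B$ paths with interiors in $\beta(Z)$.

The tree has maximum degree 3, so its model contains a subdivision in which each leaf $u$ of the binary tree is represented by $z_u$. For each vertex $u$ of the path, join $z_u$ to the subdivision by a shortest path in $G[V_u]$, and take its end as the terminal. This broom is linked. All bramble members avoiding $Z$ avoid the broom, which gives the treewidth bound. ∎

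The next lemma turns a lower bound on girth into many much longer cycles. Applying (F3) to a linkage follows [9, 10], and the use of two consecutive search layers follows [18].

**Lemma 5.** There is an absolute constant $C_0\ge10$ with the following property. Let $j\ge2$ and $b,r\ge1$ be integers, and let $F$ be a frame whose tree has $m\ge C_0j^2(b+r\log m)$ leaves. Let $X\subseteq V(F)$, and suppose that:

1. $X\cap V(P\cup Q)$ is the union of the vertex sets of at most $b$ paths, each contained in $P$ or in one strand;
2. at least $m/10$ rungs avoid $X$;
3. every cycle of $F-X$ has length at least $\gamma$.

Then $F-X$ contains $r$ disjoint cycles of length at least $j\gamma/2$.

*Proof.* Choose a power of two $k\in[2^{14}j,2^{15}j)$. Partition $P-X$ into at most $m/k+b+1$ subpaths, called *segments*, each containing at most $k$ rung ends. At most $b$ of the $k$-bushes meet $X$.

Form a bipartite multigraph $\Gamma$ whose vertices are the segments and the bushes avoiding $X$, and whose edges are the rungs between them that avoid $X$. It has at most $3m/k$ vertices, at least $m/10-bk\ge m/20$ edges, and maximum degree at most $k$. Take a maximal family of disjoint 2-cycles in $\Gamma$.

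*Case 1: the family has at least $m/(100k)$ members.* Order them along $P$. Select every $(j+1)$st member, starting with the first, and keep one of its two rungs. The forest $(P\cup Q)-X$ has at most $5b+2$ components. By (F3), adding the kept rungs to this forest gives a graph with $r$ disjoint cycles.

Each of these cycles contains a subpath of $P$ between two kept rungs, and hence the segments of $j$ unselected 2-cycles. None of the $r$ cycles uses the bush or the rungs of an unselected 2-cycle. Each unselected 2-cycle gives a cycle of $F-X$ through its segment. Rerouting along the longer side of each such cycle proves the lemma in this case.

*Case 2: the family is smaller.* Deleting its vertices leaves a simple graph with at least $3m/100$ edges.

A *necklace* is a subdivision of the cycle $C_{2j}$ with every second edge doubled. A necklace in $F-X$ contains a cycle of length at least $j\gamma/2$. Necklaces have maximum degree 3, so disjoint necklaces in $\Gamma$ lift to disjoint necklaces in $F-X$.

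We show that a simple bipartite graph with $1\le v\le m$ vertices and at least $100jv$ edges contains a necklace on $O(j\log m)$ vertices. This can be applied $r$ times: deleting the necklaces removes $O(rjk\log m)\le m/100$ edges, and $m/50\ge100j\cdot3m/k$.

Pass to a subgraph of minimum degree at least $100j$. Consider the breadth-first layers $L_i$ and balls $B_i$ around a vertex. For some $i\le\log m$ we have $|B_{i+1}|\le2|B_i|$, so $B_{i+1}$ spans at least $25j|B_{i+1}|$ edges. Hence, for some $a\le i$, the set $L_a\cup L_{a+1}$ contains a subgraph of minimum degree at least $12j$.

Work in this subgraph, starting at a vertex $x\in L_a$. Breadth-first search gives two shortest paths from $x$, of length $O(\log m)$, which together with one edge form a cycle with a possibly trivial stem to $x$. Every vertex has at most six neighbours on these two paths. Choose a vertex of the cycle outside the stem, and a neighbour $x'$ of it outside the two paths. Delete the two paths and continue from $x'$.

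After $j$ repetitions the minimum degree is still at least $6j$. After at most one further step we are in $L_a$. Close the resulting chain through the earlier layers of the original search tree. This gives the necklace. ∎

## 3. Proof of Theorem 1

Given $\gamma>0$, call a cycle *short* if its length is at most $\gamma$. The *classes* of a graph are the classes of the equivalence relation on its edges generated by lying on a common short cycle.

**Lemma 6.** Let $\ell\ge3$ be an integer, and let $M$ be a set of at least two edges of $G$. If $G$ has no cycle with length in $[\ell,\ell+2\gamma]$, then there is a set $U$ of at most $\ell$ vertices such that no class of $G-U$ contains more than half of $M$.

*Proof.* Suppose that for each such $U$ some class $K(U)$ contains more than half of $M$. This class is unique and is a union of short cycles. Moreover $K(U')\subseteq K(U)$ whenever $U\subseteq U'$.

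Let $R$ be a path of length less than $\ell$, with distinct ends $x,y$ and interior $R^\circ$. For a short cycle $D\subseteq K(R^\circ)$, let $\phi(R,D)$ be the length of $R$ plus the least total length of two disjoint $\{x,y\}$–$V(D)$ paths in $G-R^\circ$. Trivial paths are allowed, and $\phi=\infty$ if no such paths exist.

Adding the longer arc of $D$ gives a cycle with length between $\phi$ and $\phi+\gamma$. Therefore $\phi(R,D)\notin[\ell,\ell+\gamma]$.

If short cycles $D,D'$ share an edge, the two paths can be extended disjointly along $D$ to the ends of that edge. So $\phi(R,D')\le\phi(R,D)+\gamma$. It follows that if $\phi(R,D)<\ell$ for one short cycle of $K(R^\circ)$, then this holds for all of them. Call such a path $R$ *admissible*. Every edge of $K(\emptyset)$ is admissible.

Take a longest admissible $R$ and a short cycle $D\subseteq K(V(R))$. Extend $R$ along the two paths defining $\phi(R,D)$, stopping each at its first vertex incident with $K(V(R))$. The resulting path $R'$ is longer than $R$. Its interior avoids $K(V(R))$, so $K(V(R))\subseteq K(R'^\circ)$. Finally, $\phi(R',D)\le\phi(R,D)<\ell$. Thus $R'$ is admissible, a contradiction. ∎

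*Proof of Theorem 1.* We show that if $\operatorname{tw}(G)\ge\ell+C\varepsilon^{-6}r\log(2r)$, then $G$ contains either

* $r$ disjoint cycles of length at least $\ell$, or
* one cycle of length at least $\ell$ whose deletion lowers the treewidth by at most $(1+\varepsilon)\ell$.

Taking $\ell=\ell_1$, the theorem then follows by induction on $r$.

Set $\gamma=\varepsilon\ell/2$ and $j=\lceil4/\varepsilon\rceil$, so that $j\gamma/2\ge\ell$. Choose a power of two $m_0=O(\varepsilon^{-3}r\log(2r))$ with $m_0\ge C_0j^2(1+r\log m_0)$.

*Case 1: $\ell\ge6m_0/\varepsilon$.* Take an $(\ell+m_0,m_0)$-broom from Lemma 4, and join its last $m_0$ terminals to the leaves by disjoint rungs. A rung of length less than $\gamma$ closes a cycle of length at least $\ell$ with the broom. Deleting this cycle lowers the treewidth by at most $\ell+3m_0+\gamma\le(1+\varepsilon)\ell$. If there is no such rung, apply Lemma 5 with $X=\emptyset$.

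*Case 2: $\ell<6m_0/\varepsilon$.* Choose a power of two $m=O(\varepsilon^{-6}r\log(2r))$ with $m\ge C_0j^2(\ell+r\log m)$, and take a linked $(m+1,m)$-broom. For $i\le m$, mark the edge of $P$ leaving $t_i$ towards $t_{i+1}$. Also mark the edge of $Q$ at each leaf.

We may assume that no cycle has length in $[\ell,(1+\varepsilon)\ell]$. Lemma 6 gives a set $U$ with $|U|\le\ell$ such that each class of $G-U$ contains at most $m$ of the $2m$ marked edges. Treat marked edges meeting $U$ as additional singleton classes.

Split the classes into two groups, each containing at least $2m/3$ marked edges. To do so, take one class of that size if there is one, and otherwise add classes greedily. One group has at least as many marked edges in $P$ as in $Q$; colour it red and the other group blue. Then at least $m/3$ marked edges of $P$ are red, and at least $m/3$ marked edges of $Q$ are blue.

Join $\lceil m/3\rceil$ terminals with red marked edges to leaves with blue marked edges, obtaining a frame $F$. Every cycle of $F-U$ contains both a red and a blue edge, so it is not short. At least $m/3-\ell\ge m/10$ rungs avoid $U$. Lemma 5, with $X=U\cap V(F)$ and $b=\ell$, gives the $r$ cycles. ∎

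## 4. Cycles of nearly prescribed length

In this section $\lambda$ is a sufficiently large integer, and asymptotic notation refers to $\lambda\to\infty$. The next lemma uses length adjusters in the spirit of Liu and Montgomery [14], and a path of variable length in the spirit of Friedman and Krivelevich [7].

**Lemma 7.** Let $\lambda^{100}\le\ell\le2^\lambda$. Let $P$ be a path in $G$ with $N$ distinguished vertices, called terminals, where $1.4\ell\le N\le2^{\lambda+1}$. A *link* is a path of length at most $\ell/\lambda^{33}$ between two terminals, with no internal vertex on $P$. Put $s=N/\lambda^{12}$, and suppose that:

* **(i)** the terminals are covered by at most $3\lambda^5N/\ell$ disjoint subpaths of $P$, each of length less than $\ell$;
* **(ii)** for every $U\subseteq V(G)\setminus V(P)$ with $|U|\le N/\lambda^{13}$, any two disjoint sets of at least $s$ terminals are joined by a link avoiding $U$.

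Then $G$ has a cycle with length in $[\ell,\ell+\lambda^7]$.

*Proof.* Put
$$p=10\lfloor\ell/\lambda^{20}\rfloor,\qquad n=\lfloor N/p\rfloor,\qquad q=\lceil s/p\rceil=O(n/\lambda^{12}),\qquad\Lambda=\lambda^8p.$$
Take $n$ disjoint subpaths of $P$, each spanning $p$ consecutive terminals. By (i), only $O(n/\lambda)$ of them have length greater than $\lambda^6p$. Call the others *pieces*. The first $p/10$ terminals of a piece form its *head*, the last $p/10$ its *tail*, and the rest its *middle*.

We will *reserve* links as we go. A link is *available* if its interior avoids all previously reserved links. Links reserved simultaneously may intersect, but the final cycle will use at most one link from each such batch.

We reserve at most $4n$ links. Their interiors have at most $4n\ell/\lambda^{33}\le N/\lambda^{13}$ vertices, so (ii) always supplies available links. In particular:

$(*)$ Let $B$ be a set of at least $s$ terminals. In all but at most $10q$ of the pieces disjoint from $B$, fewer than $p/10$ terminals lack an available link to $B$.

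**Hubs.** From any $6q$ pieces we can build a tree of diameter $O(\lambda^7p)$, consisting of at least $3q$ pieces and reserved links.

Start a cluster with one piece and grow it in rounds. In each round, call the pieces already present at its start *old*. While some available link joins an old piece to a piece that is in no cluster, reserve the link and add that piece. At the end of the round, stop if the cluster has at least $3q$ pieces. Otherwise start a new round if the cluster has at least doubled. If it has not, abandon it and start a new cluster.

Suppose this never succeeds. At some point the abandoned clusters contain between $2q$ and $5q$ pieces. At least $q$ of these were old in the last round of their cluster. They have no available link to the remaining pieces, of which there are at least $q$. This contradicts (ii). The successful cluster takes $O(\lambda)$ rounds, which gives the diameter bound.

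This tree contains at least $3s$ terminals. Splitting it at a centroid $z$ for its terminals, write it as the union of two subtrees $T^-,T^+$ that meet only in $z$ and each contain at least $s$ terminals. We call this a *hub*.

For each power of two $d\le p/2$ we will build $\lambda^9$ groups of $2\lambda$ gadgets of *scale* $d$. Let $M\le2\lambda^{11}$ be the total number of gadgets. First build hubs $(T_i^-,z_i,T_i^+)$ for $0\le i\le M$, using disjoint sets of pieces.

**Gadgets.** To build gadget $i\in\{1,\dots,M\}$, of scale $d$, take $21q$ fresh pieces. By $(*)$, in $11q$ of them fewer than $p/10$ terminals lack an available link to $T_{i-1}^+$.

In such a piece, consider the pairs of middle terminals that are $d$ apart in the order of terminals. There are at least $0.3p$ pairs, and in at least $0.1p$ of them both terminals have such a link. The distances along $P$ within these pairs sum to at most $d\lambda^6p$. So one such pair $x_1,x_2$, in this order, has distance
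$$u_i\in[d,\,10\lambda^6d].$$
Simultaneously reserve the two links of the chosen pair in each of the $11q$ pieces.

By $(*)$ again, one of these pieces has a head terminal $y_1$ and a tail terminal $y_2$ with available links to $T_i^-$. Reserve both. For $a,b\in\{1,2\}$ we obtain a $z_{i-1}$–$z_i$ path that enters this piece at $x_a$ and leaves it at $y_b$. Denote its length by $F_i(a,b)\le\Lambda$.

The order on the piece is $y_1,x_1,x_2,y_2$. Hence, with $\delta_i=F_i(2,2)-F_i(1,2)$,
$$F_i(2,1)-F_i(1,1)=\delta_i+2u_i.$$

Consider one group. Since $2^{2\lambda}>4\lambda\Lambda+1$, it has disjoint subsets $I\ne\emptyset$ and $J$ with $\sum_I\delta_i=\sum_J\delta_i$. Use $y_1$ in one gadget $i_0\in I$ and $y_2$ in all the others. Now compare two settings: use $x_2$ precisely on $I$, or precisely on $J$. Their total lengths differ by $2u_{i_0}\in[2d,20\lambda^6d]$.

List these differences, one per group, in order of scale. Each is either at most $20\lambda^6$ or at most the sum of those at the preceding scale. By induction, consecutive subset sums differ by at most $20\lambda^6$. The sum $S$ of all the differences is at least $\lambda^9p/2\ge\Lambda$.

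We thus have $z_0$–$z_M$ paths whose lengths run from some $L$ to $L+S$ with gaps of at most $20\lambda^6$, where $L\le M\Lambda=o(\ell)$.

**Closing the cycle.** There are $(1-o(1))n$ fresh pieces left. Using $(*)$, simultaneously reserve a link from the middle of each to $T_M^+$. Then do the same for $T_0^-$. Discard the at most $20q$ pieces for which this fails.

Run depth-first search on the remaining pieces, as in [1]. If an available link joins the tail of the top piece of the stack to the head of an unvisited piece, reserve it and push that piece. Otherwise pop the top piece and declare it finished. When the stack is empty, push any unvisited piece.

At some moment there are equally many finished and unvisited pieces. By (ii), there are fewer than $10q$ of each. So the stack is a sequence of $k=(1-o(1))n$ pieces, linked from tail to head.

For $2\le i\le k$, go from $z_M$ to the first piece, along the sequence to the $i$th piece, and from there to $z_0$. The lengths $a_i$ of these paths satisfy
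$$a_2\le\Lambda,\qquad a_{i+1}\le a_i+\Lambda,\qquad a_k\ge0.8p(k-2)\ge\ell.$$
Take the first $i$ with $L+S+a_i\ge\ell$. Then $L+a_i\le\ell$. Combining this path with a suitable $z_0$–$z_M$ path gives a cycle with length in $[\ell,\ell+20\lambda^6]$. ∎

**Proposition 8.** Suppose that $r\ge2$, $h\le2^\lambda$ and $\ell_r\ge\lambda^{100}$. If $\operatorname{tw}(G)\ge\ell_1+0.95h'$, then $G$ has an $H$ minor or a cycle with length in $[\ell_i,\ell_i+\lambda^7]$ for some $i\ge2$.

*Proof.* Assume that $G$ has no $H$ minor. Choose a power of two $m\in[h'/\lambda^{12},2h'/\lambda^{12})$. Then $m\ge r\lambda^{88}/2$ and $\log m\le\lambda-1$. Take a linked $(\ell_1+\lceil0.9h'\rceil,m)$-broom.

For integers $1\le c\le\log r$, put $L_c=\ell_{2^c}$ and $n_c=2^c\lambda^5$. Note that $2^cL_c\le2h'$. Let $P_c$ be the final part of $P$ starting at terminal number $\ell_1-\lfloor L_c/2\rfloor$. Its number $N_c$ of terminals satisfies
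$$\max(0.9h',\,1.4L_c)\le N_c\le2h'.$$

A cycle of a frame has *type $c$* if it has length at least $L_c$ and meets $P$ only in $P_c$. Call $c$ *rich* if $P_c$ contains a set $W_c$ of $n_c$ terminals at pairwise distance at least $L_c$ along $P$. Let $c^*$ be the least index that is not rich, with $c^*=\lfloor\log r\rfloor+1$ if all are rich. Put $W=\bigcup_{c<c^*}W_c$, so $|W|\le2r\lambda^5=o(m)$.

**Step 1.** *No frame contains a family of disjoint cycles consisting of $2^c\lambda$ cycles of each type $c<c^*$ and, if $c^*\le\log r$, another $r\lambda$ cycles of type $c^*$.*

Suppose it does. Walk from $o$ along $P$ until first meeting a cycle $D$ of the family, say of type $c$. This takes at least $\ell_1-L_c/2$ steps. Take also a shortest path in $Q$ from $o$ to $D$. These two paths and the longer arc of $D$ form a cycle of length at least $\ell_1$.

Every member of the family meeting this cycle contains one of the at most $\lambda$ nodes of the path in $Q$. Discard these members. Use the remaining cycles of type $c<c^*$ for the indices $2^c\le i<2^{c+1}$, and those of type $c^*$ for all later indices. This gives an $H$ minor, a contradiction.

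**Step 2.** *Every frame with a rung at each vertex of $W$ contains disjoint cycles, $2^c\lambda$ of each type $c<c^*$, whose vertex set $X$ meets $o(m)$ rungs and satisfies condition 1 of Lemma 5 with $b=r\lambda^4$.*

Give each rung end on $P$ weight $1/m$. For each $c<c^*$, add weight $1/n_c$ to every vertex of $W_c$. The total weight is at most $\lambda$. A *$c$-interval* is a subpath of $P$ between consecutive vertices of $W_c$. It is *light* if its weight is at most $10\lambda/n_c$. At most $n_c/5$ of the $c$-intervals are not light.

We choose the cycles greedily, in increasing order of type. A cycle of type $c$ will consist of rungs, $O(\lambda)$ light $c$-intervals and $O(\lambda^2)$ strands. The total weight used is therefore at most
$$\sum_{c<c^*}2^c\lambda\cdot O(\lambda)\cdot\frac{10\lambda}{n_c}=O(1/\lambda).$$
These bounds give the asserted properties of $X$.

Suppose we need another cycle of type $c$, and let $X$ be the vertex set used so far. It contains $o(n_c)$ vertices of $W_c$. Within $P\cup Q$, it consists of $O(2^c\lambda^2)$ subpaths of $P$ and $O(2^c\lambda^3)$ strands. So at least $n_c/2$ light $c$-intervals avoid $X$, and $Q-X$ has $o(n_c)$ components. The rungs at the ends of these intervals also avoid $X$, since a cycle meeting a rung outside $P$ contains the whole rung.

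Form a multigraph on the components of $Q-X$. Each of these intervals gives an edge joining the components in which its two end rungs land. The average degree is at least 6, so there is a cycle of length $O(\lambda)$, possibly a loop or a 2-cycle. It lifts to a cycle of the required form. The lifted cycle contains a $c$-interval, so it has type $c$. This completes Step 2.

Since the broom is linked, Steps 1 and 2 imply $c^*\le\log r$. Put $\ell=L_{c^*}$ and $\gamma=\ell/(2\lambda^{33})$.

**Step 3.** *Let $A$ be a set of $m/4$ terminals of $P_{c^*}$, and let $|U|\le m/10$. Then more than half of the leaves can be reached from $A$ by a path of length at most $\gamma$ that avoids $U$ and meets $P$ only in its first vertex.*

Otherwise, join $A\cup W$ by disjoint rungs to leaves that cannot be so reached. Apply Step 2 to this frame, obtaining $X$. At least $m/4-m/10-o(m)\ge m/10$ rungs from $A$ avoid $U\cup X$, and all of them are longer than $\gamma$.

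Apply Lemma 5 to the frame with only these rungs, with $j=4\lambda^{33}$, $b=r\lambda^4$, and $r\lambda$ in place of $r$. Its size condition holds because $m\ge r\lambda^{88}/2$. We obtain $r\lambda$ disjoint cycles of type $c^*$ avoiding $X$, contrary to Step 1.

**Step 4.** We check the hypotheses of Lemma 7 for the path $P_{c^*}$, with $N=N_{c^*}$. Since $c^*$ is not rich, a greedy cover of the terminals by subpaths of length less than $\ell$ uses fewer than $n_{c^*}\le3\lambda^5N/\ell$ subpaths. This is (i).

For (ii), note that $N/\lambda^{12}\ge m/4$ and $N/\lambda^{13}\le m/10$. By Step 3, the two given sets of terminals reach a common leaf while avoiding $U$. So they are joined by a link of length at most $2\gamma$ avoiding $U$. Lemma 7 now gives the required cycle. ∎

## 5. Proofs of Theorems 2 and 3

We need one lemma for the case where $h'$ is very small, and one describing graphs whose circumference is close to their treewidth.

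**Lemma 9.** Let $r\ge2$, let $t\ge0$ be an integer, and suppose that $T:=t+250rh'\le\ell_1$. If $\operatorname{tw}(G)\ge\ell_1-t$, then $G$ has an $H$ minor, or disjoint cycles of lengths at least $\ell_2,\dots,\ell_r$ and total length at most $2T$.

*Proof.* Choose a power of two $q\in[4r,8r)$. Put $m=q^2$ and $n=\ell_1-t-3m$. Then $n-5qh'\ge\ell_1-T\ge0$. Take a linked $(n,m)$-broom.

Within the last $5qh'$ terminals choose $2r-1$ successive disjoint subpaths, called *blocks*. These are one block for each $i=2,\dots,r$, then a middle block, and then again one block for each $i=2,\dots,r$. In each block choose $2q$ terminals, at pairwise distance at least $\ell_i$ if the block belongs to $i$. At most $m$ terminals are chosen, so we can join them to leaves by disjoint rungs.

Call a block and a $q$-bush *adjacent* if at least two rungs join them. There are $q$ bushes, so each block sends at least $q$ rungs to adjacent bushes. Each bush receives at most $q$ rungs. By Hall's theorem, the blocks can be matched to distinct adjacent bushes. This gives disjoint cycles, one per block, and the cycle of a block for $i$ has length at least $\ell_i$.

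If the first $r-1$ cycles have total length at most $2T$, we are done. Otherwise walk from $o$ along $P$, taking the longer side of each of those cycles. Return to $o$ through a rung from the middle block to its matched bush. This cycle has length at least $n-5qh'+T\ge\ell_1$ and avoids the last $r-1$ cycles. So $G$ has an $H$ minor. ∎

A graph is *$t$-joined* if there is an edge between any two disjoint sets of $t$ vertices. We use two simple facts.

* **(J1)** In a $t$-joined graph on at least $1002t^2$ vertices, repeatedly deleting vertices of degree less than $1000t$ removes fewer than $t$ vertices. Otherwise the first $t$ deleted vertices would have $t$ common non-neighbours.
* **(J2)** A $t$-joined graph has a path missing fewer than $2t$ vertices. To see this, stop depth-first search when the finished and unvisited sets have equal size, and take the stack.

The rerouting in the next proof follows Chvátal and Erdős [4] and McDiarmid and Yolov [15].

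**Lemma 10.** Let $t\ge1$ and $L\ge2000t^2$ be integers. Suppose that $G$ has a bramble of order at least $L-t$ and no cycle of length at least $L$. Then there are a cycle $O$ meeting every member of the bramble and a set $Z\subseteq V(O)$ such that $|V(O)\setminus Z|\le2t$, $|Z|\ge L-3t$, and $G[Z]$ is $t$-joined with minimum degree at least $1000t$.

*Proof.* By (F2), some cycle meets every member. Let $O$ be a longest such cycle, so $L-t\le|V(O)|<L$. Orient $O$, and write $x^+$ for the successor of $x$. Define a graph $\Gamma$ on $V(O)$ by joining two vertices if $G$ has a path between them with no internal vertex on $O$.

The graph $\Gamma$ is $t$-joined. Indeed, for each $t$-set $A\subseteq V(O)$ we have $|V(O)\setminus A|<L-t$, so some bramble member meets $O$ only within $A$. For disjoint $t$-sets $A,B$, the union of the two corresponding members is connected, and so gives an $A$–$B$ edge of $\Gamma$.

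Call a vertex *low* if its degree in $\Gamma$ is less than $1000t$. By (J1), fewer than $t$ vertices are low.

Let $D$ be a component of $G-V(O)$. By maximality of $O$, no two vertices of $N(D)$ are consecutive on $O$. Take distinct $x,y\in N(D)$, and put $u=x^+$ and $v=y^+$. Let $S$ be the path that runs forwards from $u$ to $y$, through $D$ to $x$, and backwards to $v$. It contains $V(O)$ and a vertex of $D$.

Since $u,v\notin N(D)$, an edge $uv$ of $\Gamma$ would close $S$ into a longer cycle containing $V(O)$. Hence the successors of $N(D)$ are independent in $\Gamma$. In particular, $|N(D)|<2t$.

We claim that $u$ or $v$ is low. Suppose not, and list $V(O)$ in the order of $S$ as $p_1=u,p_2,\dots,p_n=v$. Consider only those indices $1<i<n$ for which $p_{i-1},p_i,p_{i+1}\notin N(D)\cup\{u,v\}$. This excludes at most $6t+4$ indices. So each of $u,v$ has at least $2t+2$ neighbours in $\Gamma$ with such indices.

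Compare the $(t+1)$st smallest of these indices for $u$ and for $v$. We obtain $t$-sets $I,J$ of indices of neighbours of $u$ and $v$, respectively, such that $\max I+2\le\min J$ or $\max J+2\le\min I$.

In the first case, $\Gamma$ has an edge $p_{i-1}p_{j+1}$ with $i\in I$ and $j\in J$. Consider the cycle
$$uSp_{i-1},\quad p_{j+1}Sv,\quad p_jSp_i,\quad u.$$
In the second case, $\Gamma$ has an edge $p_{i+1}p_{j+1}$ with $i\in I$ and $j\in J$. Consider the cycle
$$uSp_j,\quad vSp_{i+1},\quad p_{j+1}Sp_i,\quad u.$$

Each of the three new connections is an edge of $G$ or passes through one component of $G-V(O)$. By the choice of indices, none passes through $D$. The connections at $u$ and $v$ use different components because $uv\notin E(\Gamma)$. The third connection shares a component with neither, because no component has two consecutive neighbours on $O$. We obtain a longer cycle of $G$ containing $V(O)$. This contradiction proves the claim.

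Let $Z_0=\{x\in V(O):x^+\text{ is not low}\}$. By the claim, every component of $G-V(O)$ has at most one neighbour in $Z_0$. So $G[Z_0]=\Gamma[Z_0]$ is $t$-joined. Applying (J1) to this graph gives $Z$. ∎

*Proof of Theorem 3.* We use induction on $r$, the case $r=1$ being (F2). Let $r\ge2$, and suppose that $\operatorname{tw}(G)\ge h-1$ and $G$ has no $H$ minor. It suffices to find a cycle of length exactly $\ell_2$, since deleting it and applying induction gives a contradiction.

**Placing all cycles but the first.** Put $\lambda=\lceil2\log\ell_1\rceil$ and $t_0=2r\lambda^{100}$. Temporarily replace each $\ell_i$ by $\max(\ell_i,\lambda^{100})$. For large $C$, this does not change $\ell_1$, and the total length is at most $r\ell_1\le2^\lambda$.

Apply Proposition 8 repeatedly, each time deleting the cycle found and removing the corresponding index $i\ge2$. If the remaining indices $i\ge2$ have total length $h''$, then the remaining graph has treewidth at least $\ell_1+h''-t_0$. So we can continue until $h''<20t_0$. If any index $i\ge2$ remains, apply Lemma 9 with $t_0$ in place of $t$. Its hypothesis holds because $rt_0=O(\ell_1^{2/5}\lambda^{100})$.

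Now return to the original lengths, and put $t=10^5rt_0$. We have found disjoint cycles of lengths at least $\ell_2,\dots,\ell_r$ and total length at most $h'+t$. Since $t^2=O(\ell_1^{4/5}\log^{200}\ell_1)$, we have $\ell_1\ge2000t^2$ for large $C$.

Let $G'$ be obtained from $G$ by deleting these cycles. It has no cycle of length at least $\ell_1$. Fix a bramble $\mathcal B$ of order at least $h$ in $G$. Its members contained in $G'$ form a bramble $\mathcal B'$ of order at least $\ell_1-t$. Apply Lemma 10 to $G'$ and $\mathcal B'$ with $L=\ell_1$, obtaining $O$ and $Z$.

**Paths in $Z$.** The set $Z$ has the following property.

$(\dagger)$ Let $Y\subseteq Z$ with $|Y|\le900t$, and let $u,v\in Y$, possibly equal. For every integer $2\le a\le|Z|-|Y|-6t$, the graph $G[Z\setminus Y]$ has a path on $a$ vertices from a neighbour of $u$ to a neighbour of $v$.

To prove this, choose disjoint $t$-sets $A,B\subseteq Z\setminus Y$ of neighbours of $u$ and $v$, respectively. An $A$–$B$ edge settles $a=2$. At least $|Z|-|Y|-4t$ other vertices of $Z\setminus Y$ have neighbours in both $A$ and $B$. By (J2), these contain a path on at least $|Z|-|Y|-6t$ vertices. Extend a subpath on $a-2$ vertices to $A$ and $B$.

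If $\ell_2\le\ell_1/2$, then $(\dagger)$ with $Y=\{u\}$, $v=u$ and $a=\ell_2-1$ gives the required cycle. Assume from now on that $\ell_2>\ell_1/2$.

**Ears.** An *ear* is a $Z$-path in $G$ of length at least 2. We claim that there are $13t$ disjoint ears.

If not, (F4) applied to $G-E(G[Z])$ gives a set $U$ of at most $26t$ vertices meeting all ears. Since $|Z\cup U|<h$, the component $K=\beta(Z\cup U)$ is defined with respect to $\mathcal B$. It has at most one neighbour in $Z\setminus U$, so $|N(K)|\le26t+1$. Every member of $\mathcal B'$ avoiding $N(K)$ lies in $K$, and therefore meets $V(O)\setminus Z$. Thus $\mathcal B'$ has order at most $28t+1$, a contradiction.

By $(\dagger)$ with $a=2$, we can join the ends of these ears in any prescribed pairing by disjoint paths of length 3 in $G[Z]$. If $4r$ ears have length at least $\ell_1/4$, joining them in groups of four gives an $H$ minor. So, as $t\ge r$, at least $9t$ ears have length less than $\ell_1/4$.

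Take a minimal set of these shorter ears with at least $9t$ internal vertices in total, and join them into one path $R$ with ends in $Z$. Then $Y=V(R)\cap Z$ has size at most $36t$, and
$$|Y|+9t\le|V(R)|\le\ell_1/4+45t\le\ell_2-2.$$
Hence $a=\ell_2-|V(R)|$ satisfies $2\le a\le|Z|-|Y|-6t$. By $(\dagger)$, the path $R$ extends to a cycle of length exactly $\ell_2$. ∎

*Proof of Theorem 2.* By Theorem 3, we may assume that $h=O(r^6)$. Choose a sufficiently large integer $\lambda=O(\log(2r))$ with $h+r\lambda^{100}\le2^\lambda$. Let $\operatorname{tw}(G)\ge h+2r\lambda^{100}$.

Replace each $\ell_i$ by $\max(\ell_i,\lambda^{100})$. The treewidth still exceeds the total length by at least $r\lambda^{100}$. Apply Proposition 8 repeatedly, deleting each cycle found. Each deletion reduces this surplus by at most $\lambda^7$. So we either find the remaining minor along the way, or reach a single remaining cycle, which (F2) supplies. ∎

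## 6. Sharpness

**Proposition 11.** Let $H$ consist of $r-1$ triangles and one further cycle.

1. If $h$ is sufficiently large and $r\ge h^{0.9}$, then $f(H)\ge h+r/4$.
2. For every $\delta>0$ there is $\eta>0$ such that $f(H)\ge(1+\eta)h$ whenever $h$ is sufficiently large and $r\log r\ge\delta h$.

*Proof.* Let $d\ge3$, and let $g\ge4$ be an integer with $d^g\le r/10$. Put
$$n=h+\lfloor(g-3)r/3\rfloor,\qquad s=\lceil5n\ln d/d\rceil.$$
The random graph $G(n,d/n)$ has in expectation at most $d^g$ cycles of length less than $g$. It fails to be $s$-joined with probability at most $(en/s)^{2s}e^{-ds^2/n}\le d^{-3s}$. So some $s$-joined graph $G$ on $n$ vertices has at most $r/5$ cycles of length less than $g$.

An $H$ minor in $G$ would need at least $h+(g-3)(4r/5-1)>n$ vertices. Hence $G$ has no $H$ minor.

The connected sets of at least $s$ vertices form a bramble in $G$. Every set of $3s$ vertices contains a member, since otherwise its components could be split into two groups of at least $s$ vertices each. By (F1), $f(H)\ge\operatorname{tw}(G)\ge n-3s$.

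For part 1, take $g=4$ and $d=(r/10)^{1/4}$. Then $s=o(r)$.

For part 2, take $d$ to be a large constant and $g=\lfloor\log_d(r/10)\rfloor$. For large $h$,
$$n-3s\ge h\Bigl(1+\frac{\delta}{4\log d}\Bigr)\Bigl(1-\frac{16\ln d}{d}\Bigr).$$
The coefficient of $h$ exceeds 1 when $d$ is large in terms of $\delta$. ∎
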